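\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\piq}{\pi_{1}^{qtop}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HE}{\mathbb{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{On separation axioms in fundamental groups of Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\piq(X)$ be the fundamental group of a Peano continuum $X$, topologized as a quotient of the loop space. Brazas and Fabel proved that $\piq(X)$ is $T_1$ exactly when $X$ is homotopically path-Hausdorff, and invariantly separated exactly when $X$ is $\pi_1$-shape injective. They asked whether $T_1$ implies $T_2$, whether $T_2$ implies $\pi_1$-shape injectivity, and whether $T_1$ implies $T_4$.

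We answer all three questions in the negative and determine all implications among the separation properties they considered, using examples of the least possible dimension. The Hawaiian earring group is not regular. In fact, the group of a one-dimensional or planar Peano continuum is regular only if it is discrete. In dimension two, $\piq(X)$ can be $T_1$ without being Hausdorff, and it can be a Hausdorff topological group containing a simple closed curve.
\end{abstract}

\section{Introduction}

In a space which is not semilocally simply connected, a loop may be a limit of loops that are not homotopic to it. The quotient topology on the fundamental group records this behavior. The resulting group $\piq(X)$ is a quasitopological group: inversion and translations are continuous. Multiplication need not be continuous, even for the Hawaiian earring $\HE$ \cite{Fab}, so the usual arguments for strengthening separation axioms in topological groups are not available.

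Let $X$ be a Peano continuum, that is, a connected, locally connected, compact metric space. The two main theorems of Brazas and Fabel \cite{BF} show that $\piq(X)$ is $T_1$ iff $X$ is homotopically path-Hausdorff, and that $\piq(X)$ is invariantly separated iff $X$ is $\pi_1$-shape injective. They also establish the following implications for $\piq(X)$.
\begin{equation}\label{diagram}
\begin{gathered}
\text{invariantly separated}\ \Longrightarrow\ \text{totally separated}\ \Longrightarrow\ T_2\ \Longrightarrow\ T_1,\\
T_1\text{ topological group}\ \Longrightarrow\ T_4\ \Longleftrightarrow\ T_3\ \Longrightarrow\ T_2.
\end{gathered}
\end{equation}
They ask whether $T_1$ implies $T_2$ \cite[\S1]{BF}, whether $T_2$ implies $\pi_1$-shape injectivity \cite[\S3.2]{BF}, and whether $T_1$ implies $T_4$ \cite[\S4]{BF}. The last question is repeated in \cite{BB}, and the regularity of $\piq(\HE)$ is raised in \cite{Br13}.

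The closest earlier examples we know of are not Peano continua. Brazas \cite{Br11} found a non-regular space whose group is $T_1$ but not $T_2$. Banakh and Brazas \cite{BB} found a compact metric space, not locally connected, whose group is a non-trivial path connected Hausdorff topological group. Peano continua which are homotopically path-Hausdorff but not $\pi_1$-shape injective appear in \cite{FRVZ} and \cite{BFi}. These show that some arrow in the first row of (\ref{diagram}) is strict, without determining which. We prove the following.

\begin{enumerate}
\item Theorem \ref{nonhaus}: There is a Peano continuum whose group is $T_1$ but not $T_2$.
\item Theorem \ref{noninj}: There is a Peano continuum which is not $\pi_1$-shape injective and whose group is a totally separated, locally compact topological group.
\item Theorem \ref{onedim}: If $X$ is a one-dimensional or planar Peano continuum, then
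\[\piq(X)\text{ is regular}\iff \piq(X)\text{ is discrete}.\]
In particular, $\piq(\HE)$ is neither regular nor normal.
\item Theorem \ref{circle}: There is a Peano continuum whose group is a Hausdorff topological group containing a simple closed curve.
\item Theorem \ref{main}: The list (\ref{diagram}) is complete. No further implication holds for Peano continua, even if several properties are assumed at once and $\dim X\leq 2$.
\end{enumerate}

Our examples come from two sources: a diagonal argument in the Hawaiian earring, and mapping tori, which realize inductive limits of groups without loss of compactness or local connectedness. We do not know whether the first example can be placed in $\R^3$ (Problem \ref{problem}).

\section{Quasitopological fundamental groups of Peano continua}

Spaces whose fundamental groups we consider are based, path connected and metrizable. The loop space $\Omega(X)$ has the topology of uniform convergence, and $\piq(X)$ has the quotient topology with respect to $\pi:\Omega(X)\to\pi_1(X)$, $\pi(\alpha)=[\alpha]$. Thus $E\subseteq\piq(X)$ is closed iff $[\alpha]\in E$ whenever $\alpha_n\to\alpha$ and all $[\alpha_n]\in E$. Based maps induce continuous homomorphisms, and the choice of basepoint does not affect the topological isomorphism type. We write $e$ for the identity, $\alpha^-$ for the reverse of $\alpha$, and $[g,h]=ghg^{-1}h^{-1}$.

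As in \cite{BF}, normal subgroups are called \textbf{invariant}, and a quasitopological group is \textbf{invariantly separated} if its open invariant subgroups intersect trivially. A space is \textbf{totally separated} if clopen sets separate its points. It is a \textbf{$k_\omega$-space} if it is the inductive limit of an increasing sequence of compact subspaces. We use the following known results.

\begin{theorem}\label{known}
Let $X$ be a Peano continuum and $G=\piq(X)$.
\begin{enumerate}
\item \cite{BF} The implications (\ref{diagram}) hold. The group $G$ is $T_1$ iff $X$ is homotopically path-Hausdorff. It is invariantly separated iff $X$ is $\pi_1$-shape injective, i.e.\ $\pi_1(X)$ canonically injects into the first shape group.
\item \cite[\S5]{BF} If $G$ is a Hausdorff $k_\omega$-space, then $G$ is a topological group.
\item \cite[\S5]{BF} If $X$ is a countable product of compact polyhedra $X_n$, then $G$ is the topological product of the discrete groups $\pi_1(X_n)$.
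\item \cite{CM} $G$ is discrete iff $X$ is semilocally simply connected.
\item \cite{EK,FZ} If $X$ is one-dimensional or planar, then $X$ is $\pi_1$-shape injective.
\end{enumerate}
\end{theorem}

We also recall that the inductive limit of an increasing sequence of closed normal subspaces is normal. Indeed, a function separating two disjoint closed sets can be extended one stage at a time by the Tietze theorem.

Let $f:(Y,y_0)\to(Y,y_0)$ be a self-map of a Peano continuum. The \textbf{mapping torus}
\[M_f=Y\times[0,1]\big/\,(y,1)\sim(f(y),0)\]
is a metrizable image of $Y\times[0,1]$ and hence a Peano continuum. Let $\iota:Y\to M_f$ be the inclusion at level $0$ and let $t$ be the class of the loop $\{y_0\}\times[0,1]$. Let $D$ be the kernel of the homomorphism $\piq(M_f)\to\Z$ induced by the projection $M_f\to\R/\Z$. Put $H=\piq(Y)$ and $\sigma=f_*:H\to H$, and define continuous homomorphisms
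\[j_n:H\to D,\qquad j_n(g)=t^n\iota_*(g)t^{-n}\qquad(n\geq0).\]
We keep this notation whenever a mapping torus is under discussion.

\begin{lemma}\label{torus}
Suppose $\sigma$ is injective.
\begin{enumerate}
\item $D$ is clopen, and $(g,k)\mapsto gt^k$ is a homeomorphism $D\times\Z\to\piq(M_f)$.
\item Each $j_n$ is injective, $j_n=j_{n+1}\sigma$, and $D=\bigcup_nj_n(H)$.
\item A set $E\subseteq D$ is closed (open) iff every $j_n^{-1}(E)$ is closed (open) in $H$.
\end{enumerate}
In particular, if $H$ is $T_1$, then so is $\piq(M_f)$.
\end{lemma}

\begin{proof}
Statement 1 holds because the homomorphism to $\Z$ is continuous and translations are homeomorphisms.

The infinite cyclic cover $p:\widetilde M\to M_f$ is the union of the cylinders $Y\times[n,n+1]$, $n\in\Z$, each attached to the next by $f$. We base it at height $0$. Let $L_n$ be the part between heights $-n$ and $n$. Sliding upward along the cylinders is a deformation retraction of $L_n$ onto the copy of $Y$ at height $n$. Call the resulting map $r_n:L_n\to Y$. It restricts to $f^n$ at height $0$, and the track of the basepoint projects to a loop representing $t^n$. Therefore
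\begin{equation}\label{slide}
[p\circ\gamma]=j_n([r_n\circ\gamma])\quad\text{for every based loop }\gamma\text{ in }L_n.
\end{equation}
Taking $n=1$ and $\gamma$ at height $0$ gives $j_0=j_1\sigma$, and hence $j_n=j_{n+1}\sigma$. A loop with class in $D$ lifts to a loop in some $L_n$, so $D=\bigcup_nj_n(H)$. If $j_n(g)=e$, then $\iota_*(g)=e$. A null-homotopy lifts into some $L_m$, and applying $r_m$ gives $\sigma^m(g)=e$. Thus $g=e$, which proves 2.

Suppose each $j_n^{-1}(E)$ is closed, $\alpha_k\to\alpha$, and $[\alpha_k]\in E$. Path lifting for a covering map is continuous, so the lifts $\widetilde\alpha_k$ converge to $\widetilde\alpha$. They are all loops in a single $L_n$. By (\ref{slide}), $[r_n\circ\widetilde\alpha_k]\in j_n^{-1}(E)$. Hence $[r_n\circ\widetilde\alpha]\in j_n^{-1}(E)$ and $[\alpha]\in E$. The converse follows from continuity, and the statement for open sets follows by taking complements.
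\end{proof}

Several of our examples are most easily built in infinite dimensions. To lower the dimension we use Dranishnikov's resolution $d:\mu^2\to Q$, a map from the two-dimensional Menger compactum onto the Hilbert cube which is $1$-soft and polyhedrally $2$-soft \cite{Dr} (see also \cite{ARS}). The property we need is the following. \emph{Let $Z$ be a compact metric space with $\dim Z\leq1$ and $A\subseteq Z$ closed, or let $Z$ be a $2$-disk and $A$ its boundary. For any map $\psi:Z\to Q$, every lift of $\psi|_A$ to $\mu^2$ extends to a lift of $\psi$.}

\begin{proposition}\label{dimension}
For every Peano continuum $X$ there is a Peano continuum $X'$ with $\dim X'\leq2$ such that $\piq(X')$ and $\piq(X)$ are topologically isomorphic.
\end{proposition}

\begin{proof}
Embed $X$ in $Q$ and let $X'=d^{-1}(X)$, based at a point over the basepoint of $X$. Then $X'$ is compact and $\dim X'\leq 2$. Choose a surjection $h:C\to X'$ from the Cantor set $C\subset[0,1]$. Since $X$ is a Peano continuum, $d\circ h$ extends to a path in $X$. This path has a lift extending $h$. Thus $X'$ is a continuous image of $[0,1]$, and so is a Peano continuum.

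Lifting for $([0,1],\{0,1\})$ shows that $d_*:\piq(X')\to\piq(X)$ is surjective, and lifting for the disk shows that it is injective. A convergent sequence $\alpha_n\to\alpha$ in $\Omega(X)$ is a map on the one-dimensional compactum $\{0,1,\frac12,\frac13,\dots\}\times[0,1]$. It therefore lifts to a convergent sequence $\alpha_n'\to\alpha'$ in $\Omega(X')$. If $E\subseteq\piq(X')$ is closed and $[\alpha_n]\in d_*(E)$, then $[\alpha_n']\in E$, so $[\alpha']\in E$ and $[\alpha]\in d_*(E)$. Hence the continuous bijection $d_*$ is closed.
\end{proof}

\section{Lower separation axioms in $\piq(X)$}

\subsection{On $T_1$ and $T_2$}

Let $\mathbb T^\omega=\prod_{i\geq0}S^1$, so that $\piq(\mathbb T^\omega)=\Z^\omega$. The subgroups
\[A_k=\{\xi\in\Z^\omega\mid\xi_0=\dots=\xi_{k-1}=0\}\qquad(k\geq1)\]
form a neighborhood base at $0$. Define $f:\mathbb T^\omega\to\mathbb T^\omega$ by $f(z)_i=z_iz_{i+1}z_{i+2}^2$. The induced homomorphism is
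\[\sigma(\xi)_i=\xi_i+\xi_{i+1}+2\xi_{i+2}.\]

\begin{lemma}\label{dense}
The homomorphism $\sigma$ is injective, and $\sigma^k(A_k)$ is dense in $\Z^\omega$ for every $k\geq1$.
\end{lemma}

\begin{proof}
Suppose $\sigma(\xi)=0$ and put $q_i=\xi_i^2+\xi_i\xi_{i+1}+2\xi_{i+1}^2$. Substituting $\xi_{i+2}=-(\xi_i+\xi_{i+1})/2$ gives $q_i=2q_{i+1}$. Each integer $q_i$ is thus divisible by every power of $2$, and so is zero. Since the quadratic form is positive definite, $\xi=0$.

For density we show that, for each $m$, the projection $B$ of $\sigma^k(A_k)$ to the first $m$ coordinates is all of $\Z^m$. Let $p$ be a prime. Put $l=2k$ if $p$ is odd and $l=k$ if $p=2$. Modulo $p$, the coordinate $\sigma^k(\xi)_i$ is a non-zero multiple of $\xi_{i+l}$ plus a combination of earlier coordinates. Set $\xi_0=\dots=\xi_{l-1}=0$, so that $\xi\in A_k$. By choosing $\xi_l,\dots,\xi_{l+m-1}$ in turn, we can give the first $m$ coordinates of $\sigma^k(\xi)$ any residues modulo $p$. Hence the finitely generated abelian group $\Z^m/B$ is $p$-divisible for every $p$, and is therefore trivial.
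\end{proof}

\begin{theorem}\label{nonhaus}
For this map $f$, the group $\piq(M_f)$ is $T_1$, but any two non-empty open subsets of its infinite open subgroup $D$ intersect. Thus $M_f$ is a homotopically path-Hausdorff Peano continuum whose group is not Hausdorff.
\end{theorem}

\begin{proof}
By Lemmas \ref{torus} and \ref{dense}, the group is $T_1$ and $D$ is infinite. Let $U,V\subseteq D$ be open and non-empty, and choose $n$ so that both meet $j_n(\Z^\omega)$. Then $j_n^{-1}(U)$ contains a coset $\xi+A_k$. Consequently $j_{n+k}^{-1}(U)$ contains $\sigma^k(\xi)+\sigma^k(A_k)$, which is dense. It therefore meets the non-empty open set $j_{n+k}^{-1}(V)$, and $U\cap V\neq\emptyset$.
\end{proof}

\subsection{On totally separated and invariantly separated groups}

Write $\HE=\bigcup_{n\geq1}C_n$, where $C_n\subset\R^2$ is the circle with center $(1/n,0)$ passing through the basepoint $(0,0)$. The mapping torus of the shift $C_n\to C_{n+1}$ is known as the Hawaiian mapping torus. It embeds in $\R^3$ and is known not to be $\pi_1$-shape injective \cite[\S4]{BFi}. We show that its group is nevertheless Hausdorff.

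\begin{theorem}\label{noninj}
Let $f$ be either the shift on $Y=\HE$, or the map $(z_0,z_1,\dots)\mapsto(*,z_0,z_1,\dots)$ on $Y=\prod_{i\geq0}\R P^2$, where $*$ is the basepoint of $\R P^2$. Then $\piq(M_f)$ is totally separated but not invariantly separated. In the second case, $\piq(M_f)$ is a locally compact metrizable topological group.
\end{theorem}

\begin{proof}
In both cases $H$ is totally separated and $f$ has a based left inverse. So there is a continuous homomorphism $\tau:H\to H$ with $\tau\sigma=\mathrm{id}$. By Lemma \ref{torus}, the equations $\psi_nj_m=\tau^{m-n}$ for $m\geq n$ define a continuous map $\psi_n:D\to H$, which is injective on $j_n(H)$. Any two points of $D$ are separated by some $\psi_n$. Hence $D$ and $\piq(M_f)$ are totally separated.

Let $g$ generate the fundamental group of the first circle or the first factor. Then $\sigma^n(g)\to e$, so $t^{-n}j_0(g)t^n=j_0(\sigma^n(g))\to e$. Every open invariant subgroup therefore contains $j_0(g)\neq e$.

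In the second case, $\sigma$ is an open embedding of the compact group $H=(\Z/2)^\omega$ into itself. Since $j_n^{-1}(j_0(U))=\sigma^n(U)$ for $U\subseteq H$, the map $j_0$ is also an open embedding. Multiplication in $\piq(M_f)$ is thus continuous at $(e,e)$, and hence everywhere by translation. The group is the topological sum of the compact metrizable cosets of $j_0(H)$.
\end{proof}

\section{On regularity and normality}

The main result of this section was suggested by Schr\"oder's theorem that the sequential topology on $\mathbb N^{\mathbb N^{\mathbb N}}$ is not regular \cite{Sch}. Our argument is direct and does not use that theorem.

Let $F_n=\pi_1(C_1\cup\dots\cup C_n)$, with the usual free basis $a_1,\dots,a_n$. For $w\in F_n$, let $|w|_k$ be the number of letters $a_i^{\pm1}$ with $i\leq k$ in the reduced word for $w$. Note that $|w'w|_k\geq|w|_k-|w'|_k$. Fix a based map $r:X\to\HE$. Following $r$ by the retraction that collapses the circles $C_i$ with $i>n$ gives a locally constant homomorphism $\rho_n:\piq(X)\to F_n$.

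\begin{lemma}\label{bounded}
If $\alpha_j\to\alpha$ in $\Omega(X)$, then $\sup_{j,n}|\rho_n([\alpha_j])|_k<\infty$ for every $k$.
\end{lemma}

\begin{proof}
By equicontinuity, there is a finite partition of $[0,1]$ such that every $r\circ\alpha_j$ maps each subinterval to a set of diameter less than that of $C_k$. A word for $\rho_n([\alpha_j])$ is obtained by listing the excursions of $r\circ\alpha_j$ from the basepoint which go around one of $C_1,\dots,C_n$. The excursions occupy disjoint open intervals, and each one that goes around a circle $C_i$ with $i\leq k$ contains a partition point. So the number of partition points is the required bound.
\end{proof}

\begin{lemma}\label{commutator}
Let $k<n$ and $B=\langle a_{k+1},\dots,a_n\rangle$. If $b\in F_n\setminus B$ and $e\neq c\in B$, then $|[b,c]^m|_k\geq m$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Write $b=ywy'$, where $y,y'\in B$ and $w$ is a reduced word whose first and last letters have index at most $k$. Then $[b,c]^m=y(wc_1w^{-1}c_2)^my^{-1}$, where $c_1=y'cy'^{-1}$ and $c_2=y^{-1}c^{-1}y$ are non-trivial elements of $B$. No letter in the $2m$ copies of $w^{\pm1}$ cancels.
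\end{proof}

\begin{theorem}\label{nonregular}
Let $r:(X,x_0)\to\HE$ be a based map. Suppose every neighborhood of $x_0$ contains a loop $\beta$ at $x_0$ such that $r\circ\beta$ is essential. Then $\piq(X)$ is not regular.
\end{theorem}

\begin{proof}
Choose such loops $\beta_i$ within distance $2^{-i}$ of $x_0$, and put $b_i=[\beta_i]$. Since $\HE$ is $\pi_1$-shape injective, there are integers $k_i$ with $\rho_{k_i}(b_i)\neq e$. Let $E$ be the set of all $g\in\piq(X)$ for which there are positive integers $n_0,n_1,\dots$ satisfying
\begin{equation}\label{witness}
|\rho_{n_i}(g)|_{k_i}\geq n_{i-1}\qquad\text{for all }i\geq1.
\end{equation}
Clearly $e\notin E$. We show that $E$ is closed and meets the closure of every neighborhood of $e$.

Suppose $\alpha_j\to\alpha$ and $[\alpha_j]$ satisfies (\ref{witness}) with integers $n_i(j)$. By Lemma \ref{bounded}, for each $i$ the numbers $n_{i-1}(j)$ are bounded in $j$. After passing to a diagonal subsequence, each $n_i(j)$ is eventually equal to a constant $n_i$. Since $\rho_{n_i}([\alpha_j])=\rho_{n_i}([\alpha])$ for large $j$, the class $[\alpha]$ satisfies (\ref{witness}). Thus $E$ is closed.

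Let $V$ be an open neighborhood of $e$. Starting from $g_0=e$ and $n_0=1$, we construct integers $n_i>n_{i-1}$ and loops $\gamma_i$ within $2^{-i}$ of $x_0$ such that $g_i=g_{i-1}[\gamma_i]$ satisfies
\begin{equation}\label{step}
g_i\in V,\qquad \rho_{n_{i-1}}([\gamma_i])=e,\qquad |\rho_{n_i}(g_i)|_{k_i}\geq n_{i-1}.
\end{equation}
Given $g_{i-1}\in V$ and $n_{i-1}$, put $m=n_{i-1}+\sup_n|\rho_n(g_{i-1})|_{k_i}$. This is finite by Lemma \ref{bounded}. As $j\to\infty$, the loops $(\beta_i\cdot\beta_j\cdot\beta_i^-\cdot\beta_j^-)^m$ converge to a null-homotopic loop. We may therefore fix $j>i$ so large that $g_{i-1}[b_i,b_j]^m\in V$ and $r\circ\beta_j$ covers no circle $C_l$ with $l\leq\max(k_i,n_{i-1})$. Put
\[\gamma_i=(\beta_i\cdot\beta_j\cdot\beta_i^-\cdot\beta_j^-)^m,\qquad n_i=k_j.\]
We have $\rho_l(b_j)=e$ for $l\leq\max(k_i,n_{i-1})$. This gives the second condition in (\ref{step}), and also $n_i>\max(k_i,n_{i-1})$. The element $\rho_{n_i}(b_j)$ is non-trivial and involves only letters of index greater than $k_i$. The element $\rho_{n_i}(b_i)$ involves a letter of index at most $k_i$, because $\rho_{k_i}(b_i)\neq e$. Lemma \ref{commutator} gives $|\rho_{n_i}([\gamma_i])|_{k_i}\geq m$, and the third condition follows from the choice of $m$.

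The infinite concatenation $\gamma=\gamma_1\cdot\gamma_2\cdots$ is a loop and is the uniform limit of its truncations. Hence $g_l\to g=[\gamma]$, so $g\in\overline V$. By (\ref{step}), $\rho_{n_i}(g_l)=\rho_{n_i}(g_i)$ for all $l\geq i$. Therefore $\rho_{n_i}(g)=\rho_{n_i}(g_i)$ for every $i$, and $g\in E$.
\end{proof}

Taking $r$ to be the identity shows that $\piq(\HE)$ is not regular. The same obstruction is present in every one-dimensional or planar Peano continuum with non-discrete group.

\begin{theorem}\label{onedim}
If $X$ is a one-dimensional or planar Peano continuum, then the following are equivalent:
\begin{enumerate}
\item $\piq(X)$ is regular,
\item $\piq(X)$ is normal,
\item $\piq(X)$ is a topological group,
\item $\piq(X)$ is discrete,
\item $X$ is semilocally simply connected.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{known}, the group is $T_1$ and only $1\Rightarrow5$ needs proof. Suppose $X$ is not semilocally simply connected at $x_0$, and take $x_0$ as the basepoint. Let $B$ be an open ball of $X$ centered at $x_0$. We claim that there are a loop $\beta$ at $x_0$ in $B$, a compact set $L\subset B\setminus\{x_0\}$, and a map $\phi:X\to S^1$, such that $\phi=1$ off $L$ and $\phi\circ\beta$ is essential.

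First let $\dim X=1$. Let $Z\subset B$ be the image of a loop at $x_0$ which is essential in $X$. A Peano continuum with no simple closed curve is a dendrite and is contractible, so $Z$ contains a simple closed curve $J$. Choose an arc $I\subset J\setminus\{x_0\}$ and an open set $O\supset I$ with closure $L\subset B\setminus\{x_0\}$. On the closed set $J\cup(X\setminus O)$, let $\phi$ wrap $I$ once around $S^1$ and send all other points to $1$. Since $\dim X=1$, this map extends over $X$. Let $\beta$ run in $Z$ from $x_0$ to $J$, once around $J$, and back along the same path.

Now let $X\subset\mathbb C$, and write $B=X\cap\Delta$ for an open disk $\Delta$ centered at $x_0$. Since $B$ contains an essential loop, there is a point $q\in\Delta\setminus X$. Let $Z$ be the image of an essential loop at $x_0$ lying at distance less than $|q-x_0|$ from $x_0$. The union of $Z$ with its bounded complementary domains is a non-separating planar Peano continuum, hence an absolute retract \cite{Bor}. So one of these domains contains a point $p\notin X$. After a small perturbation of $p$, the segment $[p,q]\subset\Delta$ misses $x_0$. Define
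\[\vartheta:\mathbb C\setminus\{p,q\}\to S^1,\qquad \vartheta(z)=\frac{z-p}{z-q}\cdot\frac{|z-q|}{|z-p|}.\]
Because $Z$ separates $p$ from $q$, the map $\vartheta|_Z$ is essential by Borsuk's separation criterion. Since $Z$ is locally path connected, the lifting criterion gives a loop $\beta$ at $x_0$ in $Z$ with $\vartheta\circ\beta$ essential. If $I\subset S^1$ is a short closed arc centered at $-1$, then $\vartheta^{-1}(I)\cup\{p,q\}$ is a thin compact lens around $[p,q]$, contained in $\Delta\setminus\{x_0\}$. Let $L$ be its intersection with $X$. Let $\phi=\kappa\circ\vartheta|_X$, where $\kappa:S^1\to S^1$ has degree one and equals $1$ off $I$. This proves the claim.

Apply the claim to balls $B_i$ shrinking to $x_0$, with $B_{i+1}$ disjoint from $L_1,\dots,L_i$. Identify $(S^1,1)$ with the based circle $C_i$. At each point at most one $\phi_i$ differs from $1$, so $r=(\phi_i)_i$ is a based map into $\HE\subset\prod_iC_i$. Each $r\circ\beta_i$ is essential, and Theorem \ref{nonregular} applies.
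\end{proof}

For general Peano continua, normality does not force continuity of multiplication. The last step of the next proof is a double sequence argument of the kind used in \cite{Fab}.

\begin{proposition}\label{squaring}
Let $f:\mathbb T^\omega\to\mathbb T^\omega$ square every coordinate. Then $\piq(M_f)$ is invariantly separated and $T_4$, but is not a topological group.
\end{proposition}

\begin{proof}
By Lemma \ref{torus} we may identify the group $D$ with $\bigcup_n2^{-n}\Z^\omega\subset\mathbb Q^\omega$, where $j_n(\xi)=2^{-n}\xi$ and conjugation by $t$ is division by $2$. The elements of $D$ whose first $k$ coordinates vanish form an open invariant subgroup of $\piq(M_f)$, and these subgroups intersect trivially. Since $\sigma$ is a closed embedding, so is each $j_n$. Thus $D$ is the inductive limit of closed metrizable subspaces, and $\piq(M_f)$ is $T_4$.

Let $\delta_i$ be the $i$-th unit vector and $E=\{m\delta_n+2^{-n}\delta_m\mid m>n\geq1\}$. Only the elements with $n\leq k$ lie in $j_k(\Z^\omega)$, and those with a fixed $n$ have distinct $n$-th coordinates. Hence every $j_k^{-1}(E)$ is closed, so $E$ is closed. Also $0\notin E$. A neighborhood $V$ of $0$ in $D$ contains some $A_n$, and so contains $m\delta_n$ for all $m$. It also contains $2^{-n}\delta_m$ for all large $m$. Thus $V+V$ always meets $E$, and addition is discontinuous.
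\end{proof}

\section{Can a topological group $\piq(X)$ contain an arc?}

Banakh and Brazas \cite{BB} obtain arcs in a fundamental group by identifying pairs of points in a Cantor set of loops. The rectangles which make these identifications accumulate, and the space is not locally connected. Here a single disk will make all the identifications, because the corresponding relators are conjugate. This use of a stable letter is familiar from the proof of Higman's embedding theorem \cite[Ch.~IV]{LS}. The pairs come from the Sturmian coding of an irrational rotation \cite{MH}.

Let $K$ be the compact group $(\Z/2)^\Z$, with shift $(Sc)_n=c_{n+1}$. Fix an irrational $\theta\in(0,1)$. For $z\in\R/\Z$, define $s^+(z),s^-(z)\in K$ by
\[s^+(z)_n=1\iff z+n\theta\in[0,\theta),\qquad s^-(z)_n=1\iff z+n\theta\in(0,\theta].\]
The function $s^+$ is right continuous and $s^-$ is left continuous. Put $a=s^+(0)$ and $b=s^-(0)$. Write $c\sim c'$ if $c=c'$ or $\{c,c'\}=\{s^+(z),s^-(z)\}$ for some $z$.

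\begin{lemma}\label{sturm}
The sets $\{s^+(z),s^-(z)\}$ are pairwise disjoint. The relation $\sim$ is a closed equivalence relation on $K$, and its non-trivial classes are the pairs $\{S^ma,S^mb\}$, $m\in\Z$.
\end{lemma}

\begin{proof}
Let $z\neq z'$. The open set of all $y\in(0,\theta)$ with $y+z'-z\notin[0,\theta]$ is non-empty, so it contains some $z+n\theta$. Then $s^\pm(z)_n=1$ and $s^\pm(z')_n=0$. This proves disjointness. We have $s^+(z)=s^-(z)$ unless $z=m\theta$ for some $m$. In that case the two points are $S^ma$ and $S^mb$, and they differ only in coordinates $-m$ and $1-m$. These pairs accumulate only on the diagonal of $K\times K$, so $\sim$ is closed.
\end{proof}

Let $M$ be the mapping torus of the shift homeomorphism of $(\R P^2)^\Z$. By Lemma \ref{torus}, $\piq(M)=K\rtimes\langle t\rangle$, where $t^{-1}ct=Sc$ and $K$ is an open subgroup with its usual topology. From now on we write $K$ multiplicatively. Form $X_1$ by attaching two circles to $M$ at the basepoint $x_0$, and call their classes $u$ and $v$. For $c\in K$ put $v_c=cvc^{-1}$. Let $X$ be the Peano continuum obtained by attaching three disks to $X_1$ along loops representing
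\[[u,t],\qquad[v,t],\qquad[u,v_av_b^{-1}].\]
Put $G=\piq(X)$.

We first describe $G$ algebraically. In the free product $A=K*\langle v\rangle$, the elements $v_c$ freely generate the kernel of the retraction $A\to K$. Let $N$ be the subgroup generated by all $v_cv_{c'}^{-1}$ with $c\sim c'$. It consists of the products
\begin{equation}\label{form}
v_{c_1}v_{c_1'}^{-1}\cdots v_{c_m}v_{c_m'}^{-1},\qquad c_i\sim c_i'.
\end{equation}
Since $\sim$ is transitive, a cancellation in such a word leaves a word of the same form. Hence the reduced word of every element of $N$ has the form (\ref{form}). Consider the HNN extension
\[P=\langle A,u\mid [u,g]=e\text{ for all }g\in N\rangle.\]
The shift extends to an automorphism of $P$ fixing $u$ and $v$. Modulo the first two relators, the conjugates of the third by powers of $t$ are the elements $[u,v_{S^ma}v_{S^mb}^{-1}]$. By Lemma \ref{sturm} and van Kampen's theorem for cell attachments, it follows that
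\[G=P\rtimes\langle t\rangle.\]
We use Britton's lemma \cite[Ch.~IV]{LS}: $A$ embeds in $P$, and a word which involves $u$ and represents $e$ has a subword $u^{\pm1}yu^{\mp1}$, where $y$ does not involve $u$ and represents an element of $N$.

To describe the topology, let $\Sigma=K\sqcup\{t^{\pm1},u^{\pm1},v^{\pm1}\}$. Let $W=\coprod_{k\geq0}\Sigma^k$ be the space of words, and let $\varepsilon:W\to G$ be evaluation.

\begin{lemma}\label{words}
The surjection $\varepsilon$ is a quotient map.
\end{lemma}

\begin{proof}
Choosing a loop for each of the two elements of $\pi_1(\R P^2)$ gives, coordinatewise, a continuous choice of loops representing the elements of $K$. So $\varepsilon$ factors through a map $W\to\Omega(X)$ and is continuous. Now let $\alpha_n\to\alpha$ in $\Omega(X)$. It suffices to find words $w_n\to w$ with $\varepsilon(w)=[\alpha]$ and $\varepsilon(w_n)=[\alpha_n]$ for all large $n$.

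We first move the loops into $X_1$. Let $O$ be the union of the three open disks, and let $X^\circ$ be the complement of their centers in $X$. Partition $[0,1]$ into closed intervals which $\alpha$ maps alternately into $X^\circ$ and $O$, beginning and ending with $X^\circ$. The same partition works for $\alpha_n$ when $n$ is large. On an interval of the second kind, the paths lie in one open disk, which we identify with $\R^2$, and their endpoints avoid the center $0$. Replace $\alpha$ there by a path $\gamma$ in $\R^2\setminus\{0\}$ with the same endpoints, and replace $\alpha_n$ by $\gamma+\alpha_n-\alpha$. This preserves homotopy classes and convergence, and for large $n$ the new loops lie in $X^\circ$. Since $X^\circ$ deformation retracts onto $X_1$, we may assume all the loops lie in $X_1$.

Next let $O$ be the union of the two open arcs forming $X_1\setminus M$, and let $X_1^\circ$ be the complement of their midpoints in $X_1$. Collapsing the four half-arcs gives a deformation retraction $r:X_1^\circ\to M$. Partition $[0,1]$ as before, and let $J_0,\dots,J_k$ be the intervals assigned to $X_1^\circ$. Joining the image of each interior partition point to $x_0$ along its half-arc gives
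\[[\alpha]=g_0y_1g_1\cdots y_kg_k,\qquad g_i=[r\circ\alpha|_{J_i}]\in\piq(M).\]
Here $y_i\in\{e,u^{\pm1},v^{\pm1}\}$ depends only on the half-arcs containing the two relevant points. For large $n$, the class $[\alpha_n]$ has such an expression with the same $y_i$, and with factors $g_{i,n}\to g_i$ in $\piq(M)$. Write $g_i=c_it^{m_i}$ with $c_i\in K$. Then eventually $g_{i,n}=c_{i,n}t^{m_i}$ with $c_{i,n}\to c_i$ in $K$. This gives the required words.
\end{proof}

\begin{lemma}\label{closedkernel}
The set $\varepsilon^{-1}(e)$ is closed in $W$.
\end{lemma}

\begin{proof}
The terms of a convergent sequence in $W$ eventually differ from the limit only in their letters from $K$. We first prove the following.
\begin{quote}
$(*)$ Let $y_n\to y$ be words in $K$ and $v^{\pm1}$. If every $y_n$ represents $e$, then so does $y$. If every $y_n$ represents an element of $N$, then so does $y$.
\end{quote}
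Moving the letters from $K$ to the right, rewrite $y_n$ as $v_{c_{1,n}}^{\pm1}\cdots v_{c_{k,n}}^{\pm1}c_n$. The signs and $k$ do not depend on $n$. The elements $c_{i,n}$ and $c_n$ are partial products of letters, so they converge to the corresponding elements for $y$. In either case of $(*)$ we have $c_n=e$. If infinitely many of the resulting words in the $v_c$ are unreduced, pass to a subsequence in which a pair cancels at the same position. That pair also cancels in the limit, and we delete it throughout. After finitely many steps we may assume that every term of the sequence is reduced. If the terms represent $e$, they are empty, and so is the limit. If they lie in $N$, they have the form (\ref{form}), and so does the limit because $\sim$ is closed. This proves $(*)$.

Now suppose $w_n\to w$ and $\varepsilon(w_n)=e$. Move the letters $t^{\pm1}$ to the right. This applies fixed powers of $S$ to the letters from $K$, and the total exponent of $t$ is zero. So we may assume that $t$ does not occur. We induct on the number of letters $u^{\pm1}$. If there are none, $(*)$ applies. Otherwise, by Britton's lemma, we may pass to a subsequence in which each $w_n$ has a subword $u^{\pm1}y_nu^{\mp1}$ at the same position, with $y_n$ a word in $K$ and $v^{\pm 1}$ representing an element of $N$. By $(*)$, the limit of $y_n$ also represents an element of $N$. Deleting these two letters $u^{\pm1}$ therefore changes neither $\varepsilon(w_n)$ nor $\varepsilon(w)$. By induction, $\varepsilon(w)=e$.
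\end{proof}

\begin{theorem}\label{circle}
The group $G=\piq(X)$ is a Hausdorff $k_\omega$ topological group containing a simple closed curve. In particular, $G$ is not totally separated.
\end{theorem}

\begin{proof}
Concatenation and formal inversion of words are continuous. By Lemma \ref{closedkernel}, the relation $R=\{(w,w')\mid\varepsilon(w)=\varepsilon(w')\}$ is therefore closed in $W\times W$. If $C\subset W$ is compact, then $\varepsilon^{-1}(\varepsilon(C))$ is the projection of $R\cap(C\times W)$ to the second factor, and so is closed. By Lemma \ref{words}, $\varepsilon(C)$ is closed in $G$.

Thus $\varepsilon$ restricts to a closed map on the compact metrizable space $W_k$ of words of length at most $k$. Its image $G_k$ is a closed, compact, $T_4$ subspace of $G$. Since $\varepsilon$ is quotient, $G$ is the inductive limit of the $G_k$. Hence $G$ is a $T_4$ $k_\omega$-space, and it is a topological group by Theorem \ref{known}.

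Consider the continuous map $\lambda:K\to G$, $\lambda(c)=v_c^{-1}uv_c$. We have $\lambda(c)=\lambda(c')$ iff $u$ commutes with $v_cv_{c'}^{-1}$. By Britton's lemma this holds iff $v_cv_{c'}^{-1}\in N$, which by (\ref{form}) holds iff $c\sim c'$. Therefore $\lambda\circ s^+=\lambda\circ s^-$. This function $\R/\Z\to G$ is both right and left continuous, and it is injective by Lemma \ref{sturm}. Since $G$ is Hausdorff, it is an embedding.
\end{proof}

\section{Which implications hold?}

\begin{theorem}\label{main}
For each of the following statements, there is a Peano continuum $X$ with $\dim X\leq2$ such that $G=\piq(X)$ satisfies it.
\begin{enumerate}
\item $G$ is $T_1$ but not $T_2$.
\item $G$ is a Hausdorff topological group but is not totally separated.
\item $G$ is a totally separated topological group but is not invariantly separated.
\item $G$ is invariantly separated but not regular.
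\item $G$ is invariantly separated and $T_4$ but is not a topological group.
\end{enumerate}
Of these, only 4 can occur when $X$ is one-dimensional or planar. A non-empty set of properties appearing in (\ref{diagram}) implies another such property for all Peano continua iff it does so by a chain of arrows in (\ref{diagram}).
\end{theorem}

\begin{proof}
The five groups are supplied, in order, by Theorems \ref{nonhaus}, \ref{circle} and \ref{noninj}, by Theorem \ref{nonregular} for $\HE$, and by Proposition \ref{squaring}. Proposition \ref{dimension} realizes them in dimension at most two. For one-dimensional or planar $X$, Theorem \ref{known} excludes 1--3 and Theorem \ref{onedim} excludes 5.

Suppose a property cannot be reached by arrows from a given non-empty set of properties. It is then one of: $T_2$; totally separated; invariantly separated; $T_3$ or $T_4$; $T_1$ topological group. In these five cases, the group in statement 1, 2, 3, 4 or 5 respectively has all the given properties and lacks the one in question.
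\end{proof}

Theorem \ref{main} settles the least dimension of each example, but not the least dimension of a Euclidean space containing it. In particular, we have not decided whether the group of the sombrero space, proposed as a candidate in \cite{BF}, is Hausdorff.

\begin{problem}\label{problem}
\emph{Is there a Peano continuum $X\subset\R^3$ such that $\piq(X)$ is $T_1$ but not $T_2$?}
\end{problem}

\end{document}
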